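\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sq}{\mathbin{\square}}

\title{The Extremal Number of the Hexagonal Prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Janzer, Liu and Xu proved that the prism $C_{2k}\sq K_2$ has extremal number $\Theta(n^{3/2})$ for every $k\ge4$ and left the case $k=3$ open. We settle this case. More generally, we show that if every edge of a bipartite multigraph is replaced by a path of length $k\ge3$, then the prism over the resulting graph has extremal number $\Theta(n^{3/2})$.
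\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{extremal number} $\ex(n,H)$ is the maximum number of edges in an $n$-vertex graph with no copy of $H$. Erd\H{o}s and Simonovits conjectured (see~\cite{E81}) that every bipartite graph $H$ of minimum degree at least three satisfies $\ex(n,H)=\Omega(n^{3/2+\varepsilon})$ for some $\varepsilon>0$. Janzer~\cite{J23} disproved this by constructing large cubic graphs with small extremal number. For small cubic bipartite graphs other than $K_{3,3}$, however, very little is known.

A natural family to test is that of the even prisms. The \emph{prism} over a graph $F$ is the Cartesian product $F\sq K_2$, which consists of two copies of $F$ with corresponding vertices joined by an edge. The first even prism, $C_4\sq K_2$, is the cube, for which the bound $O(n^{8/5})$ of Erd\H{o}s and Simonovits~\cite{ES70} is not known to be tight. Answering a question of He, Li and Feng~\cite{HLF}, Gao, Janzer, Liu and Xu~\cite{GJLX} showed that $\ex(n,C_{2k}\sq K_2)=\Theta(n^{3/2})$ for all $k\ge4$. Their argument does not reach $k=3$, and they left the following problem open.

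\begin{problem}[Gao--Janzer--Liu--Xu]\label{prob}
Determine the order of magnitude of $\ex(n,C_6\sq K_2)$.
\end{problem}

To the best of our knowledge, the smallest exponent known for this graph was the value $21/13$ obtained in~\cite{GJLX}. We show that the lower bound which comes from containing a $4$-cycle is the truth.

\begin{theorem}\label{thm:main}
$\ex(n,C_6\sq K_2)=\Theta(n^{3/2})$.
\end{theorem}

The cube is therefore the only even prism whose extremal number is not known up to a constant factor, and the conjecture of Erd\H{o}s and Simonovits already fails for a planar cubic graph on twelve vertices.

Our proof applies to much more than cycles. Given a multigraph $F$, write $F_k$ for the graph obtained by replacing the edges of $F$ with internally disjoint paths of length $k$. The extremal numbers of such subdivisions have been studied intensively (see, for instance,~\cite{CJL,CL,JS}). Our main technical result determines the extremal number of their prisms, together with its dependence on the multiplicities of the edges.

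\begin{theorem}\label{thm:main2}
For all integers $k\ge3$ and $s\ge1$, there are positive constants $C_1$ and $C_2$ such that the following holds. If $F$ is a bipartite multigraph with at most $s$ vertices in each part and $t\ge1$ edges, then, for all sufficiently large $n$,
\[
C_1\sqrt t\,n^{3/2}\le \ex(n,F_k\sq K_2)\le C_2\sqrt t\,n^{3/2}.
\]
\end{theorem}

If $F$ consists of two parallel edges, then $F_k=C_{2k}$. Thus, Theorem~\ref{thm:main2} contains both Theorem~\ref{thm:main} and the result of~\cite{GJLX} for $k\ge4$. The condition $k\ge3$ is best possible. Indeed, if $F$ consists of $t$ parallel edges, then $F_2\sq K_2$ has $2t+4$ vertices and $5t+2$ edges, so the deletion method gives $\ex(n,F_2\sq K_2)=\Omega(n^{2-\frac{2t+2}{5t+1}})$. This exponent exceeds $3/2$ when $t\ge4$.

The lower bound in Theorem~\ref{thm:main2} comes from a construction used by Brada\v{c}, Janzer, Sudakov and Tomon~\cite{BJST} for the grid. Some vertex of $F$ has degree $\Delta\ge t/s$, so $F_k\sq K_2$ has an edge lying in $\Delta$ otherwise disjoint $4$-cycles. Let $m=\lceil\Delta/2\rceil$. Take a $C_4$-free graph with $\lfloor n/m\rfloor$ vertices and $\Omega((n/m)^{3/2})$ edges~\cite{ERS} and blow up each vertex into a class of size $m$. The resulting graph has $\Omega(\sqrt m\,n^{3/2})$ edges, and each of its $4$-cycles has two opposite vertices in the same class. Hence, no edge lies in more than $2(m-1)<\Delta$ otherwise disjoint $4$-cycles. The rest of the paper is about the upper bound.

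\begin{figure}
\centering
\begin{tikzpicture}[scale=1.3]
\foreach \i in {0,1,2,3} \draw (\i,0)--(\i,1);
\draw (0,0)--(3,0) (0,1)--(3,1);
\draw[line width=2.2pt] (0,1)--(1,1)--(1,0)--(3,0);
\foreach \i in {0,3} {
  \filldraw (\i,1) circle (2.2pt) node[above=2pt] {$x_{\i}$};
  \filldraw (\i,0) circle (2.2pt) node[below=2pt] {$y_{\i}$};}
\foreach \i in {1,2} {
  \filldraw[fill=white] (\i,1) circle (2.2pt) node[above=2pt] {$x_{\i}$};
  \filldraw[fill=white] (\i,0) circle (2.2pt) node[below=2pt] {$y_{\i}$};}
\end{tikzpicture}
\caption{A ladder of length three. The roots are black and the staircase $W_1$ is bold.}\label{fig}
\end{figure}

\subsection{An outline of the proof}

The hexagonal prism consists of two copies of the ladder in Figure~\ref{fig}, glued along their roots. Our strategy for finding it resembles that of Conlon and Janzer~\cite{CJ} for blowups of rooted trees, which builds on~\cite{CL}. They call a copy of the rooted graph nice if certain sets of its vertices are light, meaning that they have small codegree. If many nice copies share their roots but few of them are otherwise disjoint, then many pass through a single vertex. Lightness limits how many nice copies can do so. In~\cite{CJ}, this last step controls only one of the unrooted vertices, and a further argument is needed for the others. Here, we choose the ladders so that it controls all of them.

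Suppose first that $G$ is $d$-regular and that all codegrees are about $q$. There are then about $nd^4q^3$ ladders and $(nd)^2$ choices for the roots, so an average choice of roots extends to about $(d^2/n)q^3$ ladders. If we also fix $x_1$, then we can choose $x_2\in N(x_1)\cap N(x_3)$, $y_2\in N(x_2)\cap N(y_3)$ and $y_1\in N(x_1)\cap N(y_2)$ in about $q$ ways each. The other unrooted vertices behave similarly. Thus, each vertex lies in only an $O(n/d^2)$ proportion of these ladders, which is enough when $d\ge C\sqrt n$.

In general, codegrees vary enormously, and the diagonals of $4$-cycles are biased towards large codegree. We deal with this in two steps. First, we generate the ladder from a random walk by resampling its vertices one at a time, from left to right. Every staircase in the ladder is then a random walk, and the count above only uses pairs at distance two along a staircase. Resampling the middle vertex of a path is a familiar way to build grids (see~\cite{BJST,GJLX,WY}). The point here is that it also limits the number of ladders through a given vertex.

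Second, no fixed threshold can separate light pairs from heavy ones, since the codegrees may lie on many scales and we cannot afford to lose a logarithm. We therefore define lightness by comparing codegrees within the ladder itself. The symmetries of the random walk will show that all the required comparisons hold at once with probability bounded away from zero.

\section{Proof of Theorem~\ref{thm:main2}}

Fix $k\ge3$ and let $G$ be a graph with $n$ vertices, $e$ edges and minimum degree $\delta\ge1$. A \emph{random walk} is a sequence $v_0v_1\dots v_m$ in which $(v_0,v_1)$ is a uniformly random ordered edge and each later vertex is a uniformly random neighbour of its predecessor. A given walk then has probability
\[
\frac1{2e}\prod_{i=1}^{m-1}\frac1{d(v_i)}.
\]
The reversal of a random walk is again a random walk, as is any segment of it. For vertices $u$ and $v$, not necessarily distinct, define their \emph{weighted codegree} by
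\[
c(u,v)=\sum_{z\in N(u)\cap N(v)}\frac1{d(z)}.
\]
A \emph{random midpoint} of $u$ and $v$ is a common neighbour $z$ chosen with probability $1/(d(z)c(u,v))$. Conditional on all the other vertices of a random walk, $v_i$ is a random midpoint of $v_{i-1}$ and $v_{i+1}$ for $0<i<m$. Hence, replacing $v_i$ by a new random midpoint preserves the distribution of the walk. Moreover, $(v_0,v_2)=(u,v)$ with probability $c(u,v)/2e$, so
\begin{equation}\label{eq:inverse}
\bE\left[\frac1{\delta\,c(v_0,v_2)}\right]\le\frac{n^2}{2e\delta}\le\frac n{\delta^2}.
\end{equation}

\begin{definition}
A \emph{ladder} $L$ is a pair of walks $x_0\dots x_k$ and $y_0\dots y_k$ in $G$ such that $x_iy_i\in E(G)$ for every $i$. It is \emph{proper} if its $2k+2$ vertices are distinct. The ordered edges $(x_i,y_i)$ are its \emph{rungs}, the first and last rungs are its \emph{ends}, and the $x_i$ and $y_i$ with $0<i<k$ are its \emph{interior vertices}. We set
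\[
\alpha_j=c(x_{j-1},x_{j+1}),\qquad \beta_j=c(y_{j-1},y_{j+1})\qquad(1\le j\le k-1)
\]
and $\gamma_j=c(x_{j-1},y_j)$ for $1\le j\le k$. The \emph{weight} of $L$ is
\begin{equation}\label{eq:weight}
w(L)=\frac1{2e}\prod_{j=1}^k\frac1{d(y_{j-1})\,d(x_j)\,\gamma_j}.
\end{equation}
\end{definition}

For $0\le i\le k$, the \emph{staircase} $W_i$ of a ladder is the walk $x_0\dots x_iy_i\dots y_k$, whose positions we number from $0$ to $k+1$. The walks $W_{i-1}$ and $W_i$ can differ only in position $i$. Suppose that we take $W_0$ to be a random walk and, for $i=1,\dots,k$, obtain $W_i$ from $W_{i-1}$ by putting a new random midpoint in position $i$. Then each ladder $L$ appears with probability $w(L)$. We call the outcome a \emph{random ladder} and note that each of its staircases is a random walk.

The \emph{rotation} of a ladder is obtained by replacing $(x_i,y_i)$ with $(y_{k-i},x_{k-i})$ for every $i$. It exchanges $\alpha_j$ with $\beta_{k-j}$ and $\gamma_j$ with $\gamma_{k+1-j}$, and it preserves the weight. In particular, it exchanges the two halves of the next definition.

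\begin{definition}
Let $0<i<k$. The vertex $x_i$ of a ladder is \emph{light} if $\alpha_j\le\gamma_1$ for some $j\ne i$, or if $i=2$ and $\beta_1\le\gamma_2$. The vertex $y_i$ is \emph{light} if $\beta_j\le\gamma_k$ for some $j\ne i$, or if $i=k-2$ and $\alpha_{k-1}\le\gamma_{k-1}$. A ladder is \emph{nice} if all of its interior vertices are light.
\end{definition}

Our first lemma says that the nice ladders with given ends and one further given vertex have small total weight.

\begin{lemma}\label{lem:few}
Suppose that $G$ has maximum degree at most $K\delta$. Fix ordered edges $f$ and $f'$, a vertex $v$ and an index $0<i<k$. Then the nice ladders with first rung $f$, last rung $f'$ and $x_i=v$ have total weight at most $kK^{k-3}/(n\delta^4)$. The same is true with $y_i$ in place of $x_i$.
\end{lemma}

\begin{proof}
By rotation, it is enough to treat $x_i$. There are fewer than $k$ conditions that can make $x_i$ light, so it suffices to bound the total weight of the ladders satisfying any one of them by $K^{k-3}/(n\delta^4)$. Since $2e\ge n\delta$ and $d(y_0),d(x_k)\ge\delta$, we have
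\begin{equation}\label{eq:bound}
w(L)\le\frac1{n\delta^3}\cdot\frac1{\gamma_1\cdots\gamma_k}\prod_{m=1}^{k-1}\frac1{d(x_m)d(y_m)}.
\end{equation}
We will sum this over the interior vertices one at a time. Each step uses the fact that summing $1/d(z)$ over the common neighbours $z$ of two vertices gives their weighted codegree.

Suppose first that $\alpha_j\le\gamma_1$, where $j\ne i$. Then \eqref{eq:bound} remains valid with $\gamma_1$ replaced by $\alpha_j$. For $m=1,\dots,k-1$, in this order, sum over $y_m\in N(x_m)\cap N(y_{m+1})$. When we reach $y_m$, it appears only in the factor $1/d(y_m)$, so this sum cancels $\gamma_{m+1}$. Next, sum over $x_j\in N(x_{j-1})\cap N(x_{j+1})$, which cancels $\alpha_j$. We are left with the $k-2$ factors $1/d(x_m)$ with $m\ne j$, each at most $1/\delta$. The vertex $x_i$ is fixed. The other $k-3$ vertices can be chosen in at most $K\delta$ ways each, working from $x_0$ when $m<j$ and from $x_k$ when $m>j$. The total is therefore at most
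\[
\frac1{n\delta^3}\cdot\frac{(K\delta)^{k-3}}{\delta^{k-2}}=\frac{K^{k-3}}{n\delta^4}.
\]

Suppose now that $i=2$ and $\beta_1\le\gamma_2$. This time, replace $\gamma_2$ by $\beta_1$ in \eqref{eq:bound}. Summing over $x_1\in N(x_0)\cap N(y_1)$ cancels $\gamma_1$, and then summing over $y_1\in N(y_0)\cap N(y_2)$ cancels $\beta_1$. For $m=2,\dots,k-1$, in this order, summing over $y_m\in N(x_m)\cap N(y_{m+1})$ cancels $\gamma_{m+1}$. The factors $1/d(x_m)$ with $2\le m\le k-1$ remain. Since $x_2$ is fixed and each of $x_3,\dots,x_{k-1}$ can be chosen in at most $K\delta$ ways, we get the same bound as before.
\end{proof}

We next show that a random ladder has a reasonable chance of being nice. For a walk $W=v_0\dots v_{k+1}$ and $1\le i\le k$, write $g_i(W)=c(v_{i-1},v_{i+1})$. Let $\cW$ be the set of such walks with $g_2(W)\le g_1(W)$ and $g_2(W)\le g_k(W)$.

\begin{lemma}\label{lem:valley}
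A random walk of length $k+1$ belongs to $\cW$ with probability at least $1/(8k+4)$.
\end{lemma}

\begin{proof}
Take a random walk $v_{-2k-1}\dots v_{2k+1}$ and let $c_i=c(v_{i-1},v_{i+1})$ for $|i|\le2k$. Let $E_+$ be the event that
\[
\min(c_1,\dots,c_k)\le\min(c_{k+1},\dots,c_{2k}),
\]
and define $E_-$ in the same way with $c_{-i}$ in place of $c_i$. Reversing $v_0\dots v_{2k+1}$ exchanges the two minima, so $\bP(E_+)\ge1/2$. Conditional on $v_0$, the events $E_+$ and $E_-$ are independent and equally likely. Therefore,
\[
\bP(E_+\cap E_-)=\bE\big[\bP(E_+\mid v_0)^2\big]\ge1/4.
\]
If both events occur, then the minimum of all the $c_i$ is attained at some $i$ with $|i|\le k$. For this $i$, we have $c_i\le c_{i-1}$ and $c_i\le c_{i+k-2}$, so $v_{i-2}\dots v_{i+k-1}\in\cW$. Each of these $2k+1$ segments is a random walk, so the union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:many}
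There is a positive constant $\kappa=\kappa(k)$, independent of $G$, such that a random ladder is nice with probability at least $\kappa$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_k$ be real-valued functions on walks of length $k+1$, to be specified later. Let $A_i$ be the event that $W_0,\dots,W_i\in\cW$ and $h_j(W_j)\le h_j(W_{j-1})$ for all $1\le j\le i$.

\medskip
\noindent\emph{Claim.} $\bP(A_i)\ge\bP(A_{i-1})^2/2$ for every $1\le i\le k$.

\medskip
\noindent\emph{Proof of Claim.} Let $Z$ be the sequence obtained from $W_{i-1}$ by deleting position $i$. Conditional on $Z$, the walk $W_i$ is independent of $(W_0,\dots,W_{i-1})$ and has the same distribution as $W_{i-1}$. We may therefore generate $W_i$ by taking a copy $(W_0',\dots,W_{i-1}')$ of $(W_0,\dots,W_{i-1})$, conditionally independent given $Z$, and setting $W_i=W_{i-1}'$. Let $A_{i-1}'$ be the event corresponding to $A_{i-1}$ for this copy. Then
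\[
\bP(A_{i-1}\cap A_{i-1}')=\bE\big[\bP(A_{i-1}\mid Z)^2\big]\ge\bP(A_{i-1})^2.
\]
By the symmetry between the two copies, with probability at least $\bP(A_{i-1})^2/2$ both events occur and $h_i(W_{i-1}')\le h_i(W_{i-1})$. Since $A_{i-1}'$ implies that $W_{i-1}'\in\cW$, the event $A_i$ then occurs. \hfill$\Box$

\medskip
By Lemma~\ref{lem:valley} and the claim, $\bP(A_k)\ge\kappa:=(16k+8)^{-2^k}$. It remains to choose the $h_i$ so that $A_k$ forces the ladder to be nice. Note that
\[
g_i(W_m)=
\begin{cases}
\beta_{i-1}&\text{if } m\le i-2,\\
\gamma_i&\text{if } m\in\{i-1,i\},\\
\alpha_i&\text{if } m\ge i+1.
\end{cases}
\]

If $k\ge4$, let $h_2=g_1$ and $h_{k-1}=-g_k$, and let the other $h_i$ be zero. When $A_k$ occurs, these two functions give $\alpha_1\le\gamma_1$ and $\beta_{k-1}\le\gamma_k$. Moreover, $W_k\in\cW$ gives $\alpha_2\le\alpha_1$, while $W_0\in\cW$ gives $\beta_1\le\beta_{k-1}$. Hence, $\alpha_1,\alpha_2\le\gamma_1$ and $\beta_1,\beta_{k-1}\le\gamma_k$, so every interior vertex is light.

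If $k=3$, let $h_1=-g_2$, $h_2=0$ and $h_3=g_2$. When $A_3$ occurs, $h_1$ gives $\beta_1\le\gamma_2$ and $h_3$ gives $\alpha_2\le\gamma_2$, so $x_2$ and $y_1$ are light. Moreover, $W_1\in\cW$ gives $\gamma_2\le\gamma_1$, while $W_2\in\cW$ gives $\gamma_2\le\gamma_3$. Hence, $\alpha_2\le\gamma_1$ and $\beta_1\le\gamma_3$, so $x_1$ and $y_2$ are light as well.
\end{proof}

We now find the rungs that will correspond to the vertices of $F$, by a form of dependent random choice (see~\cite{FS}).

\begin{definition}
For $\eta>0$, a pair $(f,f')$ of ordered edges is \emph{$\eta$-rich} if the proper nice ladders with first rung $f$ and last rung $f'$ have total weight at least $\eta/(2e)^2$.
\end{definition}

\begin{lemma}\label{lem:rich}
For every positive integer $s$, there are positive constants $\eta=\eta(k,s)$ and $C_0=C_0(k,s)$ such that the following holds. If $\delta\ge C_0\sqrt n$, then $G$ has pairwise vertex-disjoint ordered edges $f_1,\dots,f_s,f_1',\dots,f_s'$ such that $(f_a,f_b')$ is $\eta$-rich for all $a$ and $b$.
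\end{lemma}

\begin{proof}
By \eqref{eq:weight}, a random ladder can also be generated as follows. Choose a uniformly random ordered edge $(x_1,y_1)$. To form the \emph{left part}, choose $x_0\in N(x_1)$ uniformly at random and let $y_0$ be a random midpoint of $x_0$ and $y_1$. To form the \emph{right part}, for $j=2,\dots,k$, choose $y_j\in N(y_{j-1})$ uniformly at random and let $x_j$ be a random midpoint of $x_{j-1}$ and $y_j$.

Choose $(x_1,y_1)$ once and then, independently given this rung, generate $s$ left parts and $s$ right parts. The $a$th left part and the $b$th right part form a random ladder $L_{ab}$, whose ends we denote by $f_a$ and $f_b'$. Let $\kappa$ be the constant from Lemma~\ref{lem:many}. Given $(x_1,y_1)$ and the first right part, the ladders $L_{11},\dots,L_{s1}$ are independent and identically distributed. By Jensen's inequality, they are all nice with probability at least $\kappa^s$. A second application, this time conditioning on $(x_1,y_1)$ and all the left parts, shows that all $s^2$ ladders $L_{ab}$ are nice with probability at least $\kappa^{s^2}$.

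In total, we have generated $N=2sk+2$ vertices, the first two of which are distinct. A uniformly random neighbour coincides with a specified earlier vertex with probability at most $1/\delta\le n/\delta^2$. Conditional on everything generated before it, a random midpoint of $u$ and $v$ coincides with a specified earlier vertex with probability at most $1/(\delta c(u,v))$. In our process, $u$ and $v$ are always the endpoints of a segment of length two in a staircase. By \eqref{eq:inverse}, the unconditional probability is therefore again at most $n/\delta^2$. Thus, the probability that the $N$ vertices are not all distinct is at most $N^2/C_0^2$.

Finally, there are $(2e)^2$ pairs of ordered edges. Hence, for each $a$ and $b$, the probability that $L_{ab}$ is proper and nice but $(f_a,f_b')$ is not $\eta$-rich is at most $\eta$. Choose $\eta$ and $C_0$ so that $s^2\eta+N^2/C_0^2<\kappa^{s^2}$. Then, with positive probability, all $N$ vertices are distinct, every $L_{ab}$ is nice and every pair $(f_a,f_b')$ is $\eta$-rich.
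\end{proof}

To finish, we use the regularisation lemma of Erd\H{o}s and Simonovits~\cite{ES70}, in the form given by Jiang and Seiver~\cite{JS}. For the exponent $3/2$, it says that there is an absolute constant $K$ with the following property. If $C\ge1$ and $n$ is sufficiently large, then every $n$-vertex graph with at least $Cn^{3/2}$ edges has, for some $m\geq1$, an $m$-vertex subgraph with at least $\frac{2C}5m^{3/2}$ edges whose maximum degree is at most $K$ times its minimum degree. This subgraph has minimum degree at least $\frac{4C}{5K}\sqrt m$, so the upper bound in Theorem~\ref{thm:main2} follows from the next result.

\begin{theorem}\label{thm:regular}
For all $k\ge3$, $s\ge1$ and $K\ge1$, there is a constant $C=C(k,s,K)$ such that the following holds. Let $F$ be a bipartite multigraph with at most $s$ vertices in each part and $t\ge1$ edges. If $G$ is an $n$-vertex graph with minimum degree $\delta\ge C\sqrt{tn}$ and maximum degree at most $K\delta$, then $G$ contains $F_k\sq K_2$.
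\end{theorem}

\begin{proof}
Let $\eta$ and $C_0$ be given by Lemma~\ref{lem:rich} and choose $C\ge C_0$ with $C^2>12sk^3K^{k-1}/\eta$. Let $f_1,\dots,f_s,f_1',\dots,f_s'$ be the ordered edges provided by that lemma. Assign distinct edges $f_a$ to the vertices in one part of $F$ and distinct edges $f_b'$ to the vertices in the other. It suffices to find, for each edge of $F$, a proper ladder whose ends are the two assigned edges, in such a way that the interiors of these ladders are disjoint from one another and from all the $f_a$ and $f_b'$.

We choose the ladders one at a time. Suppose that the next one must have ends $f_a$ and $f_b'$, and let $U$ be the set of vertices used so far, so that $|U|\le4s+2kt\le6skt$. Since $(f_a,f_b')$ is $\eta$-rich and $2e\le Kn\delta$, the proper nice ladders with these ends have total weight at least $\eta/(K^2n^2\delta^2)$. By Lemma~\ref{lem:few}, those with an interior vertex in $U$ have total weight at most
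\[
2k|U|\cdot\frac{kK^{k-3}}{n\delta^4}\le\frac{12sk^3K^{k-3}t}{n\delta^4}\le\frac{12sk^3K^{k-3}}{C^2n^2\delta^2}<\frac{\eta}{K^2n^2\delta^2}.
\]
Some proper ladder with ends $f_a$ and $f_b'$ therefore has no interior vertex in $U$, as required.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main2} also covers most subdivisions of non-bipartite multigraphs. If $F$ is not bipartite, then $F_k$ is bipartite only for even $k$, and in this case $F_k=(F_2)_{k/2}$. Since $F_2$ is bipartite, we get that $\ex(n,F_k\sq K_2)=\Theta(n^{3/2})$ for every loopless multigraph $F$ with at least one edge and every even $k\ge6$. We do not know whether this holds for non-bipartite $F$ when $k=4$. Our argument also says nothing new about the cube.

One may replace $K_2$ by a larger tree. Let $\theta_{k,t}$ consist of $t$ internally disjoint paths of length $k$ with the same endpoints, and let $T$ be a tree with $m$ vertices. The graph $H=\theta_{k,t}\sq T$ satisfies $e(H)-2v(H)=t(m+1-k)-2(m+1)$. Hence, if $2\le k\le m$ and $t\ge2m$, the deletion method gives $\ex(n,H)=\Omega(n^{3/2+\varepsilon})$ for some $\varepsilon>0$. Theorem~\ref{thm:main2} shows that this is the only obstruction when $m=2$, which suggests the following question.

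\begin{problem}
Is it true that $\ex(n,\theta_{k,t}\sq T)=O(n^{3/2})$ for every tree $T$, every $k>|V(T)|$ and every $t$?
\end{problem}

When $T$ is a path, the random ladder has an obvious analogue in which every staircase is still a random walk. What is missing is a version of Lemma~\ref{lem:few}: for $m\ge3$, fixing the ends and one further vertex need no longer allow us to choose all the remaining vertices as common neighbours of earlier pairs.

\end{document}
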